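\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage{booktabs}
\newtheorem{rules}{Rule}
\renewcommand{\therules}{\Roman{rules}}
\newcommand{\sB}{\texttt{\#}}
\newcommand{\sW}{\texttt{.}}
\newcommand{\sa}{\texttt{a}}
\newcommand{\sbb}{\texttt{b}}
\newcommand{\so}{\texttt{o}}
\hideLIPIcs
\nolinenumbers

\title{Majority and Minority Processes on the Square Grid are P-complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
We study the synchronous majority process on the two-dimensional grid, in which every node repeatedly adopts the most frequent color among itself and its four neighbors. In 1997, Moore showed that predicting this process is P-complete in three or more dimensions, and conjectured that it is easier in two. We prove that the two-dimensional problem is also P-complete, which refutes the conjecture unless $\mathrm{NC}=\mathrm{P}$. More precisely, it is P-complete to decide whether a node is black in a given round, whether it ever becomes black, whether it ends up black, and whether the process stabilizes within a given time. The same holds for minority processes. If nodes only switch when a $\frac{1+\lambda}{2}$ fraction of their edges are in conflict, we obtain a complete classification: all four problems are P-complete for $\lambda \leq \frac{1}{2}$, and they are solvable in logarithmic space for $\lambda > \frac{1}{2}$.
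\end{abstract}

\section{Introduction}

Opinions in a society, spins in a magnet and cells in a tissue are often described by the same kind of model: the nodes of a graph hold colors, and each node keeps revising its color in response to its neighbors. The square grid is the classical setting for such models, both in statistical physics and in the theory of cellular automata.

The simplest response is to follow the neighborhood, which gives a \textit{majority process}. If nodes try to differ from their neighborhood instead, we obtain a \textit{minority process}. Both processes can be run sequentially, with one node acting at a time, or synchronously, with all nodes acting in every round. This paper is about the synchronous model.

Much is known about how long these processes can last. On any graph, their stabilization time is at most linear in the number of edges. For the sequential model, Papp and Wattenhofer \cite{prop} showed how the worst case improves when a node only switches under pressure from a $\frac{1+\lambda}{2}$ fraction of its neighbors. Such bounds tell us the cost of finding the outcome of a process by running it. They do not tell us whether running it is necessary. If the outcome can be computed in polylogarithmic parallel time, i.e.\ in the class NC, then there is a shortcut. If it is P-complete, then the process can carry out arbitrary polynomial-time computations, and there is no such shortcut unless $\mathrm{NC}=\mathrm{P}$.

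Moore \cite{moore} proved that the majority process on the $d$-dimensional grid is P-complete for every $d \geq 3$. For $d=2$, he conjectured that it is not. The reason is that the process is monotone, so it can only imitate AND and OR gates, and monotone circuits drawn in the plane can be evaluated in NC \cite{yang, delcher}. A hardness proof thus has to make two signals cross, and the grid appears to leave no room for this. To our knowledge, the two-dimensional case has been open since then.

In this paper, we settle it. From a monotone circuit, we compute in logarithmic space a coloring of the grid, a node $q$ and a time $T$ with the following property: if the circuit is false, then $q$ is white in every round, and if it is true, then $q$ is black in every round from $T$ on. Hence predicting $q$ is P-complete, whether we ask about a given round, about some round, or about the limit. We also show that it is P-complete to decide whether the stabilization time of a coloring is at most a given value. These results hold for both processes, under basic switching and under proportional switching with any $\lambda \leq \frac{1}{2}$. For every larger $\lambda$, the problems are in logarithmic space.

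\section{Related Work}

Synchronous majority processes on finite graphs always end in a cycle of length at most two \cite{golesolivos}, and they reach it after a number of rounds that is linear in the number of edges \cite{energy, winkler}. With $n$ nodes, almost quadratic stabilization time is possible for both majority \cite{majority} and minority \cite{minority} processes. Under proportional switching, the sequential worst case is $O(n^{1+f(\lambda)+\epsilon})$ for a non-elementary function $f$, with a matching construction for a wide range of $\lambda$ \cite{prop}. Computing the worst case over all initial colorings of a given graph is NP-hard \cite{votingtime}.

The prediction problem for a given coloring was introduced for majority processes by Moore \cite{moore}, and our overall plan of simulating a monotone circuit by fronts that run along wires is his. Later hardness results in the plane change either the graph or the rule. Goles and Montealegre \cite{planar} prove P-completeness on general planar graphs, where the reduction is free to design the graph. Goles, Montealegre, Perrot and Theyssier \cite{signed} keep the grid but put signs on the edges. They prove P-completeness when the signs are asymmetric or vary from place to place, which does not cover the ordinary majority rule. In the other direction, if black nodes are never allowed to turn white, then deciding whether a node ever turns black is in NC on all graphs of degree at most four \cite{bootstrap}.

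Several of our tools have appeared before. Unfolding a synchronous process onto a bipartite double cover is a standard way to prove the period-two property. The crossing gadget of \cite{planar} already uses oscillating nodes to separate two signals in time, and crossings that only work with the right timing were studied for sandpiles by Concha-Vega and Perrot \cite{timed}. Encoding values as arrival times, so that gates become minima and maxima, is known as race logic \cite{race}. Our contribution is a gadget that lets one signal pass another in the unmodified grid, together with a construction that turns this limited crossing into a full reduction.

\section{Model and Notation}

\subsection{Preliminaries}

The input graph is the $n \times n$ torus with $n$ even. Our constructions are described on the infinite grid $\mathbb{Z}^2$, and are moved to a torus at the end. For a node $v=(x,y)$ of $\mathbb{Z}^2$, we write $|v|=x+y$, which may be negative. East is the direction of increasing $x$, and north is that of increasing $y$.

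A \textit{coloring} makes each node black or white. An edge is a \textit{conflict} if its endpoints have different colors in a majority process, or equal colors in a minority process. We denote by $N_c(v)$ the set of neighbors joined to $v$ by a conflict.

\subsection{Model and switching rule}

In each \textit{round}, all switchable nodes change their color simultaneously. We write $\gamma_t$ for the coloring after $t$ rounds. Following \cite{prop}, we consider two rules, the second with a parameter $\lambda \in (0,1)$.

\begin{rules}[\textbf{Basic Switching}]
A node $v$ is switchable when $|N_c(v)| > \frac{1}{2} \cdot \deg(v)$.
\end{rules}

\begin{rules}[\textbf{Proportional Switching}]
A node $v$ is switchable when $|N_c(v)| \geq \frac{1+\lambda}{2} \cdot \deg(v)$.
\end{rules}

In the grid, Rule II with $\lambda > \frac{1}{2}$ requires four conflicts. Rule II with $\lambda \leq \frac{1}{2}$ requires three, and so does Rule I. In the three-conflict majority process, each node takes the majority color of itself and its four neighbors. This is the automaton studied by Moore, and we call it the \textit{grid process}. Note that a monochromatic $2 \times 2$ square never changes in the grid process, since each of its nodes has at most two conflicts.

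Inverting the color of every node with $x+y$ odd turns the conflicts of a minority process into those of a majority process, and vice versa. The same nodes then switch in every round, so it suffices to discuss majority processes.

\subsection{The prediction problems}

The \textit{stabilization time} of a process is the smallest $t$ with $\gamma_{t+2}=\gamma_t$. Given a torus, an initial coloring $\gamma_0$, a node $q$ and an integer $t$, we ask the following questions.
\begin{itemize}
\item \textsc{Color}: is $q$ black in $\gamma_t$?
\item \textsc{Reach}: is $q$ black in at least one round?
\item \textsc{Limit}: is $q$ black in all but finitely many rounds?
\item \textsc{Time}: is the stabilization time at most $t$?
\end{itemize}

We reduce from the monotone circuit value problem, which is P-complete under logarithmic-space reductions \cite{goldschlager}. An instance is a sequence of elements $1, \ldots, m$. Element $1$ is the constant true, element $2$ is the constant false, and each element $j \geq 3$ is the AND or the OR of two earlier elements. The task is to decide whether element $m$ is true. We set $f_j=0$ if element $j$ is true, and $f_j=1$ otherwise.

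\section{General intuition behind the proofs} \label{sec:intuition}

The grid process has regions in which every node switches in every round, like a blinking checkerboard. Such a region can blink in two opposite phases. We can therefore think of each node as holding two colors, one for even and one for odd rounds. This gives the grid a third dimension of thickness two, and a signal in one layer can hope to pass below a signal in the other.

The two layers are too close to each other for an ordinary crossing. What we can build is a \textit{bridge}, in which the upper signal passes freely, while the lower signal has to wait until the upper one has gone by. This is useless if false is represented by a signal that never comes. We therefore let every signal arrive, with true being early and false being late. An OR gate then reports the first of two arrivals, and an AND gate reports the second. If we hold back the lower signal for long enough before it reaches a bridge, then it never has to wait there, and the bridge acts as a crossing.

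\subsection{The layered process}

\begin{definition}[\textbf{Layered process}]
Each node $v \in \mathbb{Z}^2$ has an upper site $(v,0)$ and a lower site $(v,1)$, called twins. The five neighbors of a site are its twin, and the sites of the same layer at the four adjacent nodes. In a layered process, every site simultaneously takes the majority color of its five neighbors in each round.
\end{definition}

\begin{lemma} \label{lem:project}
If $\Gamma_0, \Gamma_1, \ldots$ is a layered process, then $\gamma_t(v) := \Gamma_t(v, \, (|v|+t) \bmod 2)$ is a grid process.
\end{lemma}

\begin{proof}
We read layer indices modulo $2$. The neighbors of the site $(v, |v|+t+1)$ are its twin $(v, |v|+t)$, and the sites $(u, |v|+t+1)=(u, |u|+t)$ for the four nodes $u$ adjacent to $v$. Their colors in round $t$ are $\gamma_t(v)$ and the four colors $\gamma_t(u)$, and $\gamma_{t+1}(v)$ is the majority of these.
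\end{proof}

The layered process is \textit{monotone}: if the black sites of one coloring are also black in another, then this remains so in all later rounds. For a site $s$ at node $v$, we write $|s|=|v|$.

\subsection{Patterns}

We describe initial colorings of the sites with five symbols.

\begin{definition}[\textbf{Pattern}]
A pattern assigns one of the following symbols to each node. Fixed sites start with the stated color, and active sites start white.
\begin{center}
\upshape
\begin{tabular}{c|ccccc}
\toprule
symbol & \sB & \sW & \sa & \sbb & \so \\ \midrule
upper site & fixed black & fixed white & active & fixed black & active \\
lower site & fixed black & fixed white & fixed black & active & active \\ \bottomrule
\end{tabular}
\end{center}
The pattern is valid if the following hold.
\begin{enumerate}
\item Each \sB\ is adjacent to at least two nodes in $\{\sB, \sa\}$ and at least two in $\{\sB, \sbb\}$.
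\item Each \sW\ is adjacent to at least two nodes marked \sW.
\item Each \sa\ is adjacent to at least three nodes in $\{\sB, \sa\}$, and each \sbb\ to at least three in $\{\sB, \sbb\}$.
\end{enumerate}
\end{definition}

These conditions say that every fixed site has at least three fixed neighbors of its own color. Hence in a valid pattern, fixed sites never change. In particular, no site turns white in the first round, so by monotonicity no site ever does.

We say that an active site $s$ \textit{fires} when it turns black, and we denote the round in which this happens by $\tau(s)$. The \textit{threshold} $k(s)$ is $3$ minus the number of fixed black neighbors of $s$. A site with $k(s) \leq 0$ is a \textit{source}, and fires in round $1$. Any other active site fires one round after $k(s)$ of its active neighbors have fired.

The \textit{delay} of $s$ is $\tau(s)-|s|$. A signal that runs east or north at full speed keeps its delay, so this is the quantity that will carry our truth values. We bound it from below with the following lemma.

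\begin{lemma} \label{lem:late}
Let $g$ be an integer function on the active sites of a valid pattern. Say that an active neighbor $s'$ of $s$ is ahead of $s$ if $g(s')+|s'|+1 < g(s)+|s|$. Assume that $g(s)+|s| \leq 1$ for each source $s$, and that each other active site $s$ has fewer than $k(s)$ neighbors ahead of it. Then every site $s$ that fires has delay at least $g(s)$.
\end{lemma}

\begin{proof}
We use induction on $\tau(s)$. The claim is clear for sources. Otherwise, $k(s)$ neighbors of $s$ fire before $s$, and one of them, say $s'$, is not ahead of $s$. Then $\tau(s) \geq \tau(s')+1 \geq g(s')+|s'|+1 \geq g(s)+|s|$.
\end{proof}

Neighboring sites satisfy $|s'| \geq |s|-1$, so $s'$ can only be ahead of $s$ if $g(s')<g(s)$.

\section{Upper bound proof} \label{sec:upper}

We first deal with the algorithmic side, which is short.

\begin{lemma} \label{lem:inP}
For the grid process, all four problems are in P.
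\end{lemma}

\begin{proof}
On the $n \times n$ torus, the process has period at most two after $O(n^2)$ rounds \cite{golesolivos, energy}. We can thus simulate it until it becomes periodic, and read off the answers.
\end{proof}

\begin{theorem} \label{th:easy}
Under Rule II with $\lambda > \frac{1}{2}$, all four problems can be solved in logarithmic space, for both majority and minority processes.
\end{theorem}

\begin{proof}
Call a node \textit{stuck} if one of its edges is not a conflict. A node switches exactly if it is not stuck. An edge that is not a conflict has two stuck endpoints, so it stays that way. A conflict remains a conflict if both or neither of its endpoints switch, and disappears if exactly one of them does. Hence in each round, the set of stuck nodes grows by precisely its neighbors.

Let $d(v)$ be the distance of $v$ from the initially stuck nodes, with $d(v)=\infty$ if there are none. Then $v$ switches exactly in the rounds $t \leq d(v)$. The stabilization time is $\max_v d(v)$ if this is finite, and $0$ otherwise. Distances in the torus can be computed from coordinates, so all of this takes logarithmic space.
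\end{proof}

\section{Lower bound construction} \label{sec:lower}

We now turn a circuit into a valid pattern. All nodes that we do not mention are marked \sB.

\subsection{Corridors and gates}

We divide the grid into $2 \times 2$ \textit{blocks}, each with even coordinates at its southwest node. A \textit{corridor} is a straight line of blocks filled with \sa, or of blocks filled with \sbb, between two walls of \sB-blocks. It consists of two parallel lanes, and a \textit{cross-section} is a pair of adjacent active sites, one from each lane. Each site of a corridor has threshold $1$, so a signal advances along it by one node per round.

Most of our gadgets consist of whole blocks. Consider a block $B$ filled with \sa\ or with \sbb, such that each adjacent block is filled with \sB, with \sW, or with the same letter as $B$. Each node of $B$ has two neighbors in $B$, and two outside: one horizontal and one vertical. This has three consequences.
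\begin{enumerate}
\item[(B1)] The nodes of $B$ are valid, unless $B$ has \sW-blocks on two perpendicular sides.
\item[(B2)] The threshold of a site in $B$ is $2$ minus the number of \sB\ symbols among its two outside neighbors.
\item[(B3)] Suppose that on two perpendicular sides of $B$, the adjacent block is a \sB-block or has fired completely. Then $B$ fires completely within three more rounds: first the site between these two sides, then its two neighbors, and then the last site.
\end{enumerate}
Blocks filled with \sB\ or with \sW\ are valid on their own.

\begin{figure}[ht]
\begin{verbatim}
     source       dead end       corner         tap

     # # #         # # #         # . #         # a #
     # a a         a a .         # b b         a a a
     # # #         # # #         # b #         # # #


           AND gate                       OR gate

                                  # # # # # . # # # # # #
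                                  # # # # # b b b b b b b
                                  # # # # # b # # # # # #
    # . # # # # # # # . # #       # . # # # b # # # . # #
    # b b b b b b b b b b b       # b b b b b b b b b # #
    # b # # # # # # # b # #       # b # # # # # # # b # #
\end{verbatim}
\caption{Gadgets made of blocks. In this figure only, each symbol stands for a $2 \times 2$ block.}
\label{fig:blocks}
\end{figure}

The gadgets of this kind are shown in Figure \ref{fig:blocks}, and they are valid by (B1). The first block of the \textit{source gadget} contains two sources, and by (B2), no other gadget in the figure contains any. The \textit{corner} passes a signal from the south to the east by (B3), and we also use its rotations and reflections. The \textit{tap} passes a signal from the west to both the east and the north.

Both gates have two inputs from the south, $16$ nodes apart, and an output to the east. In the \textit{AND gate}, the left input turns east and meets the right input in a block that we call the \textit{junction}. By (B3), the junction and the output fire once both inputs have fired. In the \textit{OR gate}, each input turns towards the middle at an \textit{entry corner}. The middle block has a \sB-block to its south, so by (B3), either input is enough to fire it, and the output follows.

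We also need to move a signal from one layer to the other. A \textit{converter} is a corridor in which one pair of nodes is marked \so, with \sa\ on one side of this pair and \sbb\ on the other:
\begin{verbatim}
                              # # # # #
                              a a o b b
                              a a o b b
                              # # # # #
\end{verbatim}
Each \sa\ next to an \so\ is still adjacent to two nodes marked \sa\ and one marked \sB, and similarly for \sbb, so the converter is valid. The upper site of an \so\ has fixed black neighbors in the wall and at the adjacent \sbb, and its lower site has them in the wall and at the adjacent \sa. Hence all thresholds are $1$, and signals pass in both directions.

\subsection{The bridge gadget}

The \textit{bridge} is the $12 \times 12$ pattern on the left of Figure \ref{fig:bridge}. It is placed where a horizontal \sa-corridor meets a vertical \sbb-corridor. The two corridors and their walls continue outside the picture.

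\begin{figure}[ht]
\begin{footnotesize}
\begin{verbatim}
            pattern                 upper layer               lower layer

11  # # # # b b # # # # # #   # # # # # # # # # # # #   # # # # 1 1 # # # # # #
10  # # # # b b . . # # # #   # # # # # # . . # # # #   # # # # 1 2 . . # # # #
 9  # . . # b b . . # # # #   # . . # # # . . # # # #   # . . # 1 2 . . # # # #
 8  # . . # b b b # # . . #   # . . # # # # # # . . #   # . . # 1 2 1 # # . . #
 7  a a a # b b b # # . . a   1 2 1 # # # # # # . . 1   # # # # 1 2 1 # # . . #
 6  a a a o o o o a a a a a   1 1 1 1 1 1 1 1 1 1 1 1   # # # 1 3 3 1 # # # # #
 5  # # # b b b # a a # # #   # # # # # # # 1 1 # # #   # # # 1 2 1 # # # # # #
 4  # # # b b b # . . # # #   # # # # # # # . . # # #   # # # 1 2 1 # . . # # #
 3  # # . . b b # . . # # #   # # . . # # # . . # # #   # # . . 2 1 # . . # # #
 2  # # . . b b # # # # # #   # # . . # # # # # # # #   # # . . 2 1 # # # # # #
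 1  # # # # b b # # # # # #   # # # # # # # # # # # #   # # # # 1 1 # # # # # #
 0  # # # # b b # # # # # #   # # # # # # # # # # # #   # # # # 1 1 # # # # # #
\end{verbatim}
\end{footnotesize}
\caption{The bridge, with one symbol per node. The $x$-coordinates run from $0$ to $11$, and the $y$-coordinates are shown on the left. In the two layers, \sB\ and \sW\ are fixed black and fixed white sites, and a digit is the threshold of an active site.}
\label{fig:bridge}
\end{figure}

We split the active sites of the bridge into two parts. The \textit{vertical part} consists of the lower sites with $x \in \{4,5\}$. All other active sites form the \textit{horizontal part}. These are the active upper sites, and the six lower sites at $(3,4)$, $(3,5)$, $(3,6)$, $(6,6)$, $(6,7)$ and $(6,8)$.

\begin{lemma} \label{lem:bridge}
The bridge is valid and contains no source. Furthermore:
\begin{enumerate}
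\item[(i)] once the western cross-section has fired, the eastern one fires within $O(1)$ rounds;
\item[(ii)] once the western and the southern cross-sections have both fired, the northern one fires within $O(1)$ rounds;
\item[(iii)] each site $s$ of the vertical part has fewer than $k(s)$ neighbors in the horizontal part.
\end{enumerate}
\end{lemma}

\begin{proof}
Each \sW\ lies in a $2 \times 2$ square of \sW\ symbols. Each \sB\ is adjacent to two further \sB\ symbols, except at $(3,7)$ and $(6,5)$, and these two are each adjacent to one \sB, one \sa\ and one \sbb. No \sa\ is adjacent to a \sbb, and each \sa\ or \sbb\ is adjacent to at most one node in $\{\sW, \so\}$. Hence the pattern is valid. Counting fixed black neighbors gives the thresholds in the figure, all of which are positive.

(i) The upper sites with $y=6$ have threshold $1$, so they fire from west to east. The upper site at $(11,7)$ follows.

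(ii) In the rest of the proof, coordinates refer to lower sites. The western signal fires the twins of $(3,6), \ldots, (6,6)$. This also fires $(3,6)$ and $(6,6)$, which have threshold $1$. The southern signal runs through the sites $(5,0)$, $(5,1)$, $(5,2)$, $(5,3)$, $(5,4)$, $(5,5)$, which all have threshold $1$. Now $(5,6)$ has three fired neighbors, namely its twin, $(6,6)$ and $(5,5)$, so it fires. Then $(4,6)$ fires because of its twin, $(3,6)$ and $(5,6)$. Finally, the signal runs through the threshold-$1$ sites $(4,7), \ldots, (4,11)$ and $(5,11)$.

(iii) The sites $(4,6)$ and $(5,6)$ have two neighbors in the horizontal part, and threshold $3$. The sites $(4,4)$, $(4,5)$, $(5,7)$ and $(5,8)$ have one such neighbor, and threshold $2$. The remaining sites of the vertical part have none.
\end{proof}

\subsection{Layout of the circuit}

Let $E=C \cdot m^2$, where $C$ is a large absolute integer constant, chosen in Lemma \ref{lem:delay}. Let $\Delta=4E$ and $W=2m\Delta$. Our goal is that the signal of element $j$ has a delay of about
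\[ g_j := (j+f_j) \cdot \Delta . \]
The layout is illustrated in Figure \ref{fig:layout}.

\begin{figure}[ht]
\begin{verbatim}
                                [gate 4]======= bus 4
                                 |    |
                                 |    D
             [gate 3]============B====T======== bus 3
              |    |             |
              |    D             |
 S============B====T=============B============= bus 2
              |                  |
              D                  D
       S======T==================T============= bus 1
\end{verbatim}
\caption{The layout when element $3$ reads elements $1$ and $2$, and element $4$ reads elements $1$ and $3$. The letters S, T, D and B mark source gadgets, taps, detours and bridges.}
\label{fig:layout}
\end{figure}

Each element $j$ has a \textit{bus}, which is a horizontal \sa-corridor with lanes at $y=100j$ and $y=100j+1$. All buses run east until $x=(m+1)W$, where they have a dead end. For $j \in \{1,2\}$, the bus starts with a source gadget, whose two sources have $x=-g_j-100j$. Note that $g_1=\Delta$ and $g_2=3\Delta$ do not depend on the circuit. For $j \geq 3$, the bus starts at an AND or OR gate, followed by a converter. The two inputs of this gate have their western lanes at $x=jW$ and $x=jW+16$.

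Each input of gate $j$ is fed by a vertical \textit{link}. If the input reads element $i<j$, then its link consists of the following, from south to north.
\begin{enumerate}
\item A tap on bus $i$, followed by a converter. From here on, the link is marked \sbb.
\item A \textit{detour}, located between $y=100i+20$ and $y=100i+40$. For the left input, it goes west, north and back east, using four corners. For the right input, it goes east, north and back west. In both cases, each horizontal leg has exactly $\frac{(j-i) \cdot \Delta}{2}$ cross-sections between its two corners.
\item A corridor leading north to gate $j$, with a bridge at each bus $k$ with $i<k<j$.
\end{enumerate}
The two detours of a gate point away from each other, and they extend by less than $\frac{W}{2}$. The bridges are $12$ nodes wide, and links are at least $16$ nodes apart. Hence the parts do not interfere, and the pattern is valid. It has polynomial size, and the symbol at any node can be found from the circuit by arithmetic on $O(\log m)$-bit numbers.

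\begin{lemma} \label{lem:delay}
For a suitable absolute constant $C$, both sites of each cross-section of bus $j$ outside the gadgets fire, with a delay between $g_j$ and $g_j+E$.
\end{lemma}

\begin{proof}
We assign a value $g(s)$ to each active site.
\begin{itemize}
\item Bus $j$ has value $g_j$. This includes its source gadget or converter, its taps, and the horizontal parts of its bridges.
\item A link from bus $i$ to gate $j$ has value $g_i$ until its westward leg. The $r^{\text{th}}$ cross-section of this leg has value $g_i+2r$. The rest of the link, including the vertical parts of its bridges, has the \textit{final value} $g_i+(j-i)\Delta=(j+f_i)\Delta$.
\item In an AND gate, the blocks before the junction keep the final value of their link. In an OR gate, the blocks up to and including the entry corners do so. All other blocks of gate $j$ have value $g_j$.
\end{itemize}
By the definition of $f_j$, the value $g_j$ is the larger of the two final values at an AND gate, and the smaller of them at an OR gate. Also, if a link to gate $j$ crosses bus $k$, then
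\begin{equation} \label{eq:order}
g_k \leq (k+1)\Delta \leq j\Delta \leq (j+f_i)\Delta .
\end{equation}
That is, at each bridge, the value of the horizontal part is at most that of the vertical part.

\textit{Lower bound.} We check the conditions of Lemma \ref{lem:late}. The sources have $g(s)+|s| \in \{0,1\}$ by their placement. A site can only have a neighbor ahead of it if that neighbor has a smaller value, and this happens in four situations.
\begin{enumerate}
\item In a westward leg, the eastern neighbor $s'$ of $s$ has $g(s')=g(s)-2$ and $|s'|=|s|+1$. It is therefore not ahead of $s$.
\item In a bridge, by \eqref{eq:order}, only a site $s$ of the vertical part can have neighbors of smaller value, and these lie in the horizontal part. There are fewer than $k(s)$ of them by Lemma \ref{lem:bridge}(iii).
\item At the junction of an AND gate, at most one of the two inputs has a smaller value. The junction is not adjacent to a \sB-block, so its sites have threshold $2$ by (B2), and each has at most one neighbor in that input.
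\item An entry corner of an OR gate may have a larger value than the next block towards the middle. The only \sB-block adjacent to the corner is on the opposite side. Hence the two sites that face the middle have threshold $2$, and each has only one neighbor in the next block.
\end{enumerate}
Lemma \ref{lem:late} now shows that every site that fires has delay at least $g(s)$.

\textit{Upper bound.} Say that a cross-section has \textit{error} at most $e$ if both of its sites $s$ fire, with delay at most $g(s)+e$. Along a corridor, each site fires at most one round after the previous site of its lane. Going east or north, $|s|$ grows by $1$ per step, so the delay does not grow. Going west, the delay grows by at most $2$ per step, and $g$ grows by exactly $2$. Thus corridors do not increase the error.

Every gadget has bounded size. Hence there is an absolute constant $c$ such that the delay at an output of a gadget exceeds the delay of the inputs that fire it by at most $c$. In particular, the signal leaves a source gadget with error at most $c+1$, and the error grows by at most $c$ at a corner, tap or converter, and when a bus passes a bridge. At the northern output of a bridge, the error is at most $c$ plus the larger error of the two inputs, by Lemma \ref{lem:bridge}(ii) and \eqref{eq:order}. The same bound holds at an AND gate, which is fired by both inputs, and at an OR gate, which is fired by the input of smaller value.

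Each bus and each link contains $O(m)$ gadgets, regardless of $\Delta$, and the links of gate $j$ only depend on buses $k<j$. By induction on $j$, the error on bus $j$ is at most $C \cdot m \cdot j \leq E$ for a suitable absolute constant $C$.
\end{proof}

\subsection{Reading the output}

Since $\Delta=4E$, Lemma \ref{lem:delay} already shows that the value of the circuit can be read from the color of a node at the right moment. To obtain a permanent difference, we let the signal of bus $m$ race against a white signal that comes from the opposite direction.

\begin{lemma} \label{lem:output}
Given a circuit, we can compute in logarithmic space a coloring of $\mathbb{Z}^2$ whose white nodes lie in a square of polynomial size, a node $q$ and a time $T$, such that the following holds in the grid process. If the circuit is true, then $q$ is black in every round $t \geq T$. If the circuit is false, then $q$ is white in every round.
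\end{lemma}

\begin{figure}[ht]
\begin{verbatim}
             5   # # # # . . # # # #  ~~~  # # # # #
             4   # # # # . . # # # #  ~~~  # # # # #
             3   # # # # b b # # # #  ~~~  # # # # #
             2   # # # # b b # # . .  ~~~  . # # # #
             1   # # # # q o o o . .  ~~~  . a a . .
             0   a a a a a a a a a a  ~~~  a a a . .
            -1   a a . . # # # # # #  ~~~  # # # # #
            -2   # # . . # # # # # #  ~~~  # # # # #
\end{verbatim}
\caption{The output gadget, with one symbol per node. The node $q$ is at $(0,1)$ and is marked \so. The tildes stand for repetitions of the adjacent column.}
\label{fig:output}
\end{figure}

\begin{proof}
We replace the dead end of bus $m$ by the gadget in Figure \ref{fig:output}. Let $p_i$ be the node $(i,0)$ in the coordinates of the figure, so that $|p_i|=|q|-1+i$. We set
\[ T=|q|+m\Delta+2E \qquad \text{and} \qquad D=T+2, \]
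and we make the repeated part long enough to contain $p_D$ and $p_{D+1}$.

In this gadget, each \sB\ and each \sW\ lies in a $2 \times 2$ square of the same symbol. No \sa\ is adjacent to a \sbb, and each \sa\ or \sbb\ is adjacent to at most one node in $\{\sW, \so\}$. Hence the pattern is still valid. Each \sa\ or \sbb\ is adjacent to at most one \sB, and each site of an \so\ has at most two fixed black neighbors, so there is no new source. The upper sites of the $p_i$ and both sites of $q$ have threshold $1$. We give all the new active sites the value $g_m$, which keeps the proof of Lemma \ref{lem:delay} intact.

Let $\Gamma$ be the layered process of this pattern. Let $\Gamma'$ be the layered process that starts from the same coloring, except that the lower sites of $p_D$ and $p_{D+1}$ are white. Our coloring is the initial state of the grid process obtained from $\Gamma'$ by Lemma \ref{lem:project}.

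\textit{The circuit is true.} Then $g_m=m\Delta$. In $\Gamma$, the signal of bus $m$ fires the upper sites of $p_{-1}$ and $p_0$, and then both sites of $q$. By Lemma \ref{lem:delay}, this happens by round $|q|+m\Delta+E+1 \leq T$. So in round $T$, both layers are black on the square formed by $p_{-1}$, $p_0$, $q$ and the western neighbor of $q$. This square is at distance at least $D>T$ from the two modified sites, and changes spread by at most one node per round, so the same holds in $\Gamma'$. The square is thus black in round $T$ of the grid process, and it never changes again.

\textit{The circuit is false.} Then $g_m=(m+1)\Delta$. In $\Gamma$, no active site of the gadget with $x \geq 0$ and $y \geq 0$ fires before round $|q|-1+(m+1)\Delta$, which is larger than $D$. By monotonicity, these sites are also white in $\Gamma'$ up to round $D$, and so are all fixed white sites. In particular, for $0 \leq i \leq D+1$, the lower site of $p_i$ has two neighbors that are white up to round $D$: its twin, and its northern neighbor. One more white neighbor is enough to make it white.

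It follows that in $\Gamma'$, the lower sites of $p_D$ and $p_{D+1}$ keep each other white up to round $D$. By downward induction on $i$, the lower site of $p_i$ is then white in the rounds $D-i, \ldots, D$, for each $0 \leq i \leq D$. So in round $D$, both layers are white on the square formed by $p_0$, $p_1$, $q$ and the eastern neighbor of $q$. This square is white in round $D$ of the grid process, and it never changes again. In the earlier rounds, $q$ is white because both of its sites are.
\end{proof}

For the stabilization time, we instead make sure that the signal of bus $m$ is the last thing that moves.

\begin{lemma} \label{lem:time}
Given a circuit, we can compute in logarithmic space a coloring of $\mathbb{Z}^2$ whose white nodes lie in a square of polynomial size, and a time $T$, such that the grid process has stabilization time at most $T$ exactly if the circuit is true.
\end{lemma}

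\begin{proof}
Let $N$ be a polynomial bound on the number of active sites in the layout. We extend bus $m$ by a corridor of length $\ell$, followed by its dead end. By Lemma \ref{lem:delay}, the first cross-section of the extension fires by a round $R$ that is polynomial in $m$, and does not depend on $\ell$ or on the value of the circuit. After round $R$, the rest of the extension has no further effect on the original sites. From then on, once a round passes in which no original site fires, none ever fires again. Hence no original site fires after round $R+N$.

We choose an even $\ell \geq R+N$. Let $s$ be the active site of the extension with the largest $|s|$, and let $T=|s|+m\Delta+E$. Note that $T \geq R+N$. We again take the grid process given by Lemma \ref{lem:project}.

If the circuit is true, then the whole extension fires by round $T$. The layered process is thus constant from round $T$ on, which gives $\gamma_{T+2}=\gamma_T$. If the circuit is false, then $s$ fires in a round $\tau(s) \geq |s|+(m+1)\Delta \geq T+2$. The node of $s$ shows the color of $s$ in every second round, so $\gamma_{t+2} \neq \gamma_t$ for one of the two values $t \in \{\tau(s)-2, \, \tau(s)-1\}$. Since $t \geq T$, the stabilization time is larger than $T$.
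\end{proof}

It remains to move these colorings to a torus. We cut out a square of even side length that contains all white nodes, surrounded by a black frame of width two, and we identify its opposite sides. The frame is a union of black $2 \times 2$ squares, so it never changes, and the process inside it is the same as on $\mathbb{Z}^2$. By translating the coloring, we can also assume that $q$ has even coordinates, so that the passage to minority processes does not invert its color.

Lemma \ref{lem:output} now reduces the monotone circuit value problem to \textsc{Color}, \textsc{Reach} and \textsc{Limit}, and Lemma \ref{lem:time} reduces it to \textsc{Time}. Together with Lemma \ref{lem:inP}, this gives our main result.

\begin{theorem} \label{th:main}
Consider synchronous majority or minority processes on the two-dimensional torus, under Rule I, or under Rule II with any $\lambda \leq \frac{1}{2}$. Then \textsc{Color}, \textsc{Reach}, \textsc{Limit} and \textsc{Time} are all P-complete under logarithmic-space reductions.
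\end{theorem}

Theorems \ref{th:easy} and \ref{th:main} cover every switching threshold. Combining the latter with the result of Moore \cite{moore} also covers every dimension above one.

\begin{corollary}
Predicting the majority automaton with the von Neumann neighborhood is P-complete in every dimension $d \geq 2$. In particular, the two-dimensional problem is in NC if and only if $\mathrm{NC}=\mathrm{P}$.
\end{corollary}

Our construction depends on the two phases of blinking regions, which are a feature of the synchronous model. It does not settle the corresponding question for sequential processes on the grid with a prescribed update order.

\end{document}
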